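\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\title[The box-ball system with sparse defects]{Hydrodynamic limit of the box-ball system with sparse defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The box-ball system (BBS) is an integrable cellular automaton whose macroscopic evolution is described by generalized hydrodynamics. A weak perturbation which destroys integrability is expected to restore ordinary hydrodynamics. We prove this for a BBS with sparse defects. Once the environment is fixed, the bulk dynamics is deterministic and reversible, and if the defects are static it is also autonomous. Let $N$ be the Euler scaling parameter and $\lambda$ the density of defects. If $\lambda\to0$ and $\lambda N\to\infty$, each arbitrarily slowly, then local equilibrium is propagated and the ball density solves a scalar conservation law, as long as the solution is smooth. The main step is an $H$-theorem, in which the Boltzmann entropy is built from the $k$-skip map.
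\end{abstract}

\maketitle

\section{Introduction}

A configuration of the box-ball system (BBS) \cite{TS} is a word $\eta$ in the letters $0$ and $1$, where $1$ stands for a box containing a ball. In the BBS($k$) of \cite{TM}, it is updated by a carrier with capacity $k$, which visits the boxes from left to right and obeys the following rules.
\begin{itemize}
\item If the box is occupied and the load is less than $k$, the carrier takes the ball.
\item If the box is empty and the load is positive, the carrier leaves a ball.
\item In the remaining cases nothing changes, and we say that the carrier is \emph{blocked}.
\end{itemize}
Thus the load $W$ and the new configuration $\eta'$ satisfy
\begin{equation}\label{eq:carrier}
W(x)=\min\{k,\max\{0,W(x-1)+2\eta(x)-1\}\},\qquad \eta'(x)=\eta(x)+W(x-1)-W(x).
\end{equation}
We call any $\{0,\dots,k\}$-valued solution $W$ a \emph{carrier for $\eta$}, and $\eta'$ its \emph{output}. Capacity $1$ shifts the configuration by one site, and capacity $0$ leaves it unchanged.

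The BBS preserves the number of solitons of every size. It therefore has many invariant measures besides the Bernoulli product measures \cite{FNRW,FG,S}, and its Euler scale behavior is governed by generalized hydrodynamics, with one equation for each size \cite{CS,KMP}. Fluctuations of solitons are studied in \cite{OSS}. Hydrodynamic limits of the same kind are known for hard rods \cite{BDS} and for the Toda lattice \cite{AN}.

A non-integrable system should instead reach local thermal equilibrium and obey the ordinary Euler equations. Proving this for deterministic dynamics is a basic open problem \cite{Sp}. The relative entropy method \cite{Y} reduces it to an ergodic property, which was obtained in \cite{OVY} by adding a noise acting independently in all parts of the system. For weakly perturbed integrable systems, the physics literature predicts a crossover from generalized to ordinary hydrodynamics \cite{FGV,BDV}. For the Toda lattice this is listed as an open problem in \cite[Section 1.2]{AN}.

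In this paper we derive ordinary hydrodynamics for a weakly perturbed BBS, without adding noise in the bulk. The perturbation consists of sparse defects, each of which applies a fixed reversible rule conserving the balls. The defects are placed at random and then frozen. The dynamics produces no entropy, but it nevertheless maintains local Bernoulli equilibrium.

We mention some related results without bulk noise. The Euler equations for a dilute hard sphere gas are derived in \cite{DHM} through the Boltzmann equation. There the ratio of the system size to the mean free path may grow only very slowly. The heat equation is derived in \cite{CLO} for a harmonic chain driven by a chaotic map. Fick's law is proved in \cite{L} for non-interacting particles in a frozen random environment, a setting which goes back to the Kac ring model. We are not aware of an earlier derivation of an ordinary Euler equation for an interacting reversible dynamics without bulk noise in which that ratio is unrestricted.

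\subsection{Main results and organization}

The first result is the hydrodynamic limit, which we state in Section \ref{sec:model} as Theorem \ref{thm:main}. In the basic case, where all regular carriers have capacity $2$, the limiting equation is
\begin{equation}\label{eq:basic}
\partial_\tau\rho+\partial_u\Big(\frac{\rho+\rho^2}{1-\rho+\rho^2}\Big)=0 .
\end{equation}
The theorem also covers random bounded capacities. It holds whenever the density of defects tends to zero and their number tends to infinity. In particular, one may let the system size tend to infinity at a fixed density of defects, and only afterwards let this density tend to zero. In Appendix \ref{app} we show that the conclusion is false without defects.

The second result concerns the $k$-skip map of \cite{S}. In Section \ref{sec:skip} we use it to define a functional $S_\ell$ on shift-invariant measures, which depends only on conserved quantities of the BBS and dominates the entropy $h$. Proposition \ref{prop:entropy} shows that $S_\ell=h$ for measures which are stationary for the carriers, and that this equality forces a quadratic identity between conditional probabilities.

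The third result replaces the ergodic property required in \cite{OVY}. Regular carriers preserve $S_\ell$, and defects preserve $h$. In Section \ref{sec:steady} we deduce that, in a steady state, the quadratic identity must survive the action of every defect. Theorem \ref{thm:steady} concludes that a steady state is a mixture of Bernoulli measures, apart from a degenerate part whose weight is bounded \emph{linearly} by the relative entropy. This is enough for the method of \cite{Y}, which we carry out in Section \ref{sec:proof}.

The link between additivity of entropy and independence goes back to \cite{B}. Characterizing a distribution by independence before and after a map is the idea of the Kac--Bernstein theorem, and was used for discrete integrable systems in \cite{CS3}.

Our results have the following limitations. As in \cite{OVY}, we do not go beyond shocks. We do not obtain the exact limit at a fixed positive density of defects, nor the kinetic equation for a bounded number of defects. The case in which all carriers have one capacity larger than $2$ is not covered.

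\section{BBS with defects}\label{sec:model}

\subsection{Definition of the dynamics}

Fix $\ell\ge2$ and a probability vector $(a_1,\dots,a_\ell)$ with
\begin{equation}\label{eq:a}
a_k>0\quad\text{for }2\le k\le\ell .
\end{equation}
The basic case is $\ell=2$, $a_2=1$.

The \emph{weight} $|v|$ of a word $v\in\{0,1\}^6$ is its number of $1$s. A \emph{gate} is a bijection of $\{0,1\}^6$ which preserves the weight, and $\G$ denotes the group of all gates. For $g\in\G$ and $\phi\in\{0,\dots,5\}$, the \emph{defective carrier} of type $(g,\phi)$ has six numbered seats, which are initially empty. It acts as follows.
\begin{itemize}
\item At the box $x$, it exchanges the content of the box with that of the seat No.\ $i$, where $i\equiv x-\phi$ modulo $6$.
\item Each time it has used the seat No.\ $6$, it replaces the content $v$ of its seats by $g(v)$.
\end{itemize}
On $\{0,1\}^\Z$, the corresponding map $K_{g,\phi}$ is given by
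\begin{equation}\label{eq:K}
(K_{g,\phi}\eta)|_{J+6}=g(\eta|_J)\quad\text{for each block } J=\phi+6m+\{1,\dots,6\},\ m\in\Z .
\end{equation}

The \emph{environment} is $\omega=(k_t,\delta_t,g_t,\phi_t)_{t\ge0}$, where all the variables are independent. The capacity $k_t$ has law $(a_k)$, the variable $\delta_t\in\{0,1\}$ has mean $\lambda_t$, and $(g_t,\phi_t)$ is uniform. Given a word $\eta_0$ on the sites $x\ge1$ and incoming loads $b_t\in\{0,\dots,k_t\}$, we define $\eta_{t+1}$ recursively.
\begin{itemize}
\item If $\delta_t=0$, then $W_t$ is the carrier for $\eta_t$ with capacity $k_t$ and $W_t(0)=b_t$, and $\eta_{t+1}$ is its output.
\item If $\delta_t=1$, then $\eta_{t+1}$ is the output of the defective carrier of type $(g_t,\phi_t)$. For bookkeeping we put $W_t(x)=b_t$ for all $x$.
\end{itemize}

\begin{remark}\label{rem:static}
This construction can be read in two ways. If $t$ is the time, it is a BBS in which a defective carrier passes from time to time.

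Alternatively, let $x$ be the time and $t$ the position, as in the duality of \cite{CS2}. Then the position $t$ holds a box of capacity $k_t$ with $W_t(x)$ balls, and at time $x$ a carrier of capacity one arrives there with load $\eta_t(x)$. By \eqref{eq:carrier}, this is the BBS with box capacities $k_t$ and carrier capacity one. If $\delta_t=1$, the box is replaced by a chest of six drawers with a rotating pointer. In this reading the defects are static, and the system evolves by an invertible local rule which does not depend on time. The variables $b_t$ form its initial state.
\end{remark}

\subsection{Hydrodynamic limit}

For $r\in(0,1)$, let $\pi_{k,r}$ be the probability measure on $\{0,\dots,k\}$ with $\pi_{k,r}(b)$ proportional to $(r/(1-r))^b$, and let $j_k(r)$ be its mean. This is the stationary law of the load when $\eta$ is Bernoulli with density $r$. The equilibrium current is
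\[
j(r):=\sum_{k=1}^{\ell}a_kj_k(r).
\]
It is strictly increasing and extends smoothly to $[0,1]$. Let $\rho:[0,\bar\tau]\times[0,\bar u]\to(0,1)$ be a $C^1$ solution of
\begin{equation}\label{eq:euler}
\partial_\tau\rho+\partial_u j(\rho)=0 .
\end{equation}
In the basic case this is \eqref{eq:basic}.

We allow $\lambda_t\in(0,1]$ to depend on the scaling parameter $N$, and assume that
\begin{equation}\label{eq:lambda}
\lambda_t\text{ is non-increasing in }t,\qquad \frac1N\sum_{t\le\bar\tau N}\lambda_t\to0,\qquad N\lambda_{\lfloor\bar\tau N\rfloor}\to\infty .
\end{equation}
One example is a constant $\lambda=\lambda(N)$ with $\lambda\to0$ and $\lambda N\to\infty$. Another is $\lambda_t=1/\log(t+3)$, for which the environment does not depend on $N$.

The inputs are in local equilibrium. That is, given $\omega$, the variables $\eta_0(x)$, $1\le x\le\bar uN$, and $b_t$, $0\le t\le\bar\tau N$, are independent, with laws $\pi_{1,\rho(0,x/N)}$ and $\pi_{k_t,\rho(t/N,0)}$. For integers $t\le\bar\tau N$ and $n\le\bar uN$, we define
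\[
Y_{t,n}:=\big((\eta_t(x))_{1\le x\le n},\,(W_s(n))_{0\le s<t}\big),\qquad
\Pi_{t,n}:=\bigotimes_{x=1}^n\pi_{1,\rho(t/N,x/N)}\otimes\bigotimes_{s=0}^{t-1}\pi_{k_s,\rho(s/N,n/N)} .
\]
We write $D(\cdot\|\cdot)$ for the relative entropy, and put
\[
D_N(t,n):=\E\big[D\big(\mathrm{Law}(Y_{t,n}\mid\omega)\,\big\|\,\Pi_{t,n}\big)\big].
\]
Note that the relative entropy is computed in a frozen environment.

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:a} and \eqref{eq:lambda} hold. Then, for any $(\tau,u)\in[0,\bar\tau]\times[0,\bar u]$,
\[
\lim_{N\to\infty}\frac1N D_N(\lfloor\tau N\rfloor,\lfloor uN\rfloor)=0 .
\]
\end{theorem}

Let $\sigma$ be the shift, $(\sigma\eta)(x)=\eta(x+1)$. Words on a finite interval are extended by $0$ when necessary.

\begin{corollary}\label{cor:main}
Let $F$ be continuous, and let $f$ be a local function on $\{0,1\}^\Z$ with mean $\bar f(r)$ under the Bernoulli measure of density $r$. Under the assumptions of Theorem \ref{thm:main}, we have, in probability,
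\begin{align}
\frac1N\sum_{1\le x\le\bar uN}F(x/N)\,f(\sigma^x\eta_{\lfloor\tau N\rfloor})&\to\int_0^{\bar u}F(u)\,\bar f(\rho(\tau,u))\,du, \label{eq:cor1}\\
\frac1N\sum_{0\le t<\bar\tau N}F(t/N)\,W_t(\lfloor uN\rfloor)&\to\int_0^{\bar\tau}F(\tau)\,j(\rho(\tau,u))\,d\tau. \label{eq:cor2}
\end{align}
Moreover, if $\lambda_t\equiv\lambda$ does not depend on $N$, then
\begin{equation}\label{eq:cor3}
\lim_{\lambda\to0}\limsup_{N\to\infty}\frac1ND_N(\lfloor\tau N\rfloor,\lfloor uN\rfloor)=0 .
\end{equation}
\end{corollary}

The limit \eqref{eq:cor2} is the hydrodynamic limit of the autonomous system in Remark \ref{rem:static}. For that system $u$ is the time, and the density $m=j(\rho)$ solves $\partial_um+\partial_\tau j^{-1}(m)=0$. The proofs are given in Section \ref{sec:proof}.

\section{The \texorpdfstring{$k$}{k}-skip map and entropy}\label{sec:skip}

\subsection{Conserved words}

Let $\eta$ be a finite or bi-infinite word. A site $x$ is a \emph{slot} if $\eta(x)=\eta(x-1)$. We denote the slots in increasing order by $s_i$, and define
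\[
\psi_i:=\eta(s_i),\qquad \zeta_i:=\Big\lfloor\frac{s_i-s_{i-1}-1}{2}\Big\rfloor,\q\Psi(\eta):=(\psi_i)_i,\qquad Z(\eta):=(\zeta_i)_i .
\]
Up to indexing, the slots are the $1$-slots of \cite{FNRW}, and $\zeta_i$ counts the $1$-solitons between two of them. The map $\Psi$ is the $1$-skip map, or $10$-elimination \cite{MIT}, and its iterate $\Psi^k$ is the $k$-skip map \cite[Sections 2 and 3]{S}.

The letters alternate between consecutive slots. Hence $s_i-s_{i-1}-1$ is odd exactly when $\psi_i\ne\psi_{i-1}$. It follows that, given $\psi_{i-1}$, the word $\eta(s_{i-1}+1)\cdots\eta(s_i)$ and the pair $(\zeta_i,\psi_i)$ determine each other.

We call
\begin{equation}\label{eq:comp}
Z(\eta),\quad Z\Psi(\eta),\quad\dots,\quad Z\Psi^{\ell-2}(\eta),\quad \Psi^{\ell-1}(\eta)
\end{equation}
the \emph{components} of $\eta$. For finite words, $v\approx w$ means that $v$ and $w$ become equal after deleting from their ends a number of letters which is bounded in terms of $\ell$.

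\begin{proposition}\label{prop:words}
Let $\eta'$ be the output of a finite word $\eta$ under a carrier with capacity $k\le\ell$ and any initial load. Then each component of $\eta'$ is $\approx$ the corresponding component of $\eta$.
\end{proposition}

This is a form of the linearization in \cite{FNRW,MSSS,S}. Since we need arbitrary incoming loads, we prove it from the following lemma. We put $\beta(x)=1$ if the carrier is blocked at $x$, and $\beta(x)=0$ otherwise.

\begin{lemma}\label{lem:inter}
Let $W$ be a carrier for $\eta$ with capacity $k\ge1$ and output $\eta'$. Suppose that $\eta$ is finite, or that its slots are unbounded in both directions. Then $W'(i):=W(s_i)-\psi_i$ is a carrier for $\psi$ with capacity $k-1$. If $\psi'$ is its output, then the slots of $\eta'$ are the sites $s_i':=s_i+\beta(s_i)$, and
\[
\eta'(s_i')=\psi_i',\qquad \Big\lfloor\frac{s_i'-s_{i-1}'-1}{2}\Big\rfloor=\zeta_i .
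\]
For a word on $[1,n]$, the site $2$ may be an additional slot of $\eta'$, and the last $s_i'$ may exceed $n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:inter}]
For a finite word we consider only sites $x\ge2$, and the initial load of $W'$ is $W(1)-\eta(1)$.

Since $k\ge1$, we always have $0\le W-\eta\le k-1$. If $x$ is not a slot, this bound at $x-1$ gives $\beta(x)=0$, and then $W(x)-\eta(x)=W(x-1)-\eta(x-1)$. At $x=s_i$ we therefore have $W(x-1)=\psi_i+W'(i-1)$. Substituting this into \eqref{eq:carrier} shows that $W'$ is a carrier with capacity $k-1$, and that $\eta'(s_i)=\psi_i'$. In particular, $\beta(s_i)=1$ if and only if $W'$ is blocked at $i$.

Next, $\eta'(x)=\eta(x)$ if $\beta(x)=1$, and $\eta'(x)=1-\eta(x)$ otherwise. So if $x$ is not a slot of $\eta$, it is a slot of $\eta'$ exactly when $\beta(x-1)=1$. If $x$ is a slot of $\eta$, it is a slot of $\eta'$ exactly when $\beta(x-1)=\beta(x)$. In this case $\beta(x-1)\le\beta(x)$, because a blocked carrier stays blocked when the letter is repeated. In both cases,
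\begin{equation}\label{eq:slotflux}
\one\{x\text{ is a slot of }\eta'\}=\one\{x\text{ is a slot of }\eta\}+\beta(x-1)-\beta(x).
\end{equation}
This identifies the slots of $\eta'$. As $s_i'$ is a slot of $\eta'$ and equals $s_i$ or $s_i+1$, we get $\eta'(s_i')=\eta'(s_i)=\psi'_i$.

Finally, the gap $s_i-s_{i-1}-1$ changes by $\beta(s_i)-\beta(s_{i-1})$. If the gap is even, then $\psi_i=\psi_{i-1}$, so $\beta(s_{i-1})\le\beta(s_i)$ and the change is $0$ or $1$. If the gap is odd and $k\ge2$, then $i$ is not a slot of $\psi$, so $\beta(s_i)=0$ and the change is $0$ or $-1$. If $k=1$, then $W'$ is always blocked and the change is $0$. In every case the integer part of half the gap is preserved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:words}]
The maps $Z$ and $\Psi$ respect the relation $\approx$. By Lemma \ref{lem:inter} and induction on $d$, we have $Z\Psi^{d-1}(\eta')\approx Z\Psi^{d-1}(\eta)$, and $\Psi^d(\eta')$ is $\approx$ an output of $\Psi^d(\eta)$ under capacity $\max\{k-d,0\}$. For $d=\ell-1$ this capacity is at most one, and such a carrier shifts the word by at most one site.
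\end{proof}

\subsection{The Boltzmann entropy}

Let $\M$ be the set of finite shift-invariant measures on $\{0,1\}^\Z$. For $\mu\in\M$, by Poincar\'e recurrence, almost every $\eta$ has either no slot or slots unbounded in both directions. Let $\hat\mu$ be the law of $(\zeta_i,\psi_i)_{i\in\Z}$ under the restriction of $\mu$ to $\{0\text{ is a slot}\}$, where $s_0=0$. This is a finite stationary measure, which we do not normalize. By Kac's formula, $\zeta_1$ is integrable, so it has finite entropy. We denote the two marginals of $\hat\mu$ by $Z\mu$ and $\Psi\mu\in\M$, and define the components of $\mu$ as in \eqref{eq:comp}.

For a finite stationary measure, $h$ denotes its total mass times the entropy rate of the normalized measure, and $h(0)=0$. We define
\[
S_\ell(\mu):=\sum_{d=1}^{\ell-1}h(Z\Psi^{d-1}\mu)+h(\Psi^{\ell-1}\mu).
\]
Thus $S_1=h$ and $S_\ell(\mu)=h(Z\mu)+S_{\ell-1}(\Psi\mu)$. In terms of solitons, $S_\ell$ forgets the correlations between solitons of different bare velocities.

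We also need the dynamics on $\M$. Start an empty carrier with capacity $k$ at a site $y$. As $y\to-\infty$, its load increases to the minimal carrier $W_*$ for $\eta$. We denote the output of $W_*$ by $T_k\eta$. The map $T_k$ commutes with $\sigma$, and $T_0$, $T_1$ act trivially on $\M$.

Let $\F_x$ be the $\sigma$-field generated by $\eta(y)$, $y\le x$. For a probability measure $\mu\in\M$, let $p=p_\eta$ be the conditional law of $\eta(1)\cdots\eta(6)$ given $\F_0$. We introduce four disjoint subsets of $\{0,1\}^6$, where $*$ is an arbitrary letter:
\[
A_1:=000{*}{*}{*},\qquad A_2:=\{001011\},\qquad A_3:=0011{*}{*},\qquad A_4:=00100{*} .
\]
Let $\bar A_i$ be obtained from $A_i$ by exchanging $0$ and $1$. We will use the identities
\begin{equation}\label{eq:quad}
p(A_1)\,p(A_2)=p(A_3)\,p(A_4),\qquad p(\bar A_1)\,p(\bar A_2)=p(\bar A_3)\,p(\bar A_4).
\end{equation}

\begin{proposition}\label{prop:entropy}
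Let $\mu\in\M$ be a probability measure.
\begin{enumerate}
\item We have $h(\mu)\le S_\ell(\mu)$. If equality holds, then \eqref{eq:quad} holds almost surely.
\item If \eqref{eq:a} holds and $\mu=\sum_ka_kT_k\mu$, then $h(\mu)=S_\ell(\mu)$.
\end{enumerate}
\end{proposition}

We prepare two lemmas. The first is Abramov's formula in our setting.

\begin{lemma}\label{lem:abramov}
For $\mu\in\M$, we have $h(\mu)=h(\hat\mu)\le h(Z\mu)+h(\Psi\mu)$. If equality holds, then under $\hat\mu$ the variables $\zeta_1$ and $\psi_1$ are conditionally independent given $(\zeta_i,\psi_i)_{i\le0}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:abramov}]
We may assume that $\mu$ has mass one. Let $I(x)$ be minus the logarithm of the conditional probability of the letter $\eta(x)$ given $\F_{x-1}$, so that $h(\mu)=\int I(1)\,d\mu$. The event that $\eta$ has no slot belongs to $\F_0$ up to a null set, and $I(1)=0$ on it. Hence Kac's formula gives
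\[
h(\mu)=\int_{\{0\text{ is a slot}\}}\sum_{x=1}^{s_1}I(x)\,d\mu .
\]
The sum is minus the logarithm of the conditional probability of the word $\eta(1)\cdots\eta(s_1)$. When $0$ is a slot, this word is equivalent to $(\zeta_1,\psi_1)$, and $\F_0$ is equivalent to $\mathcal P:=(\zeta_i,\psi_i)_{i\le0}$. Therefore $h(\mu)=h(\hat\mu)$. The remaining claims follow from
\[
H(\zeta_1,\psi_1\mid\mathcal P)\le H(\zeta_1\mid\mathcal P)+H(\psi_1\mid\mathcal P)\le H(\zeta_1\mid\zeta_{\le0})+H(\psi_1\mid\psi_{\le0}),
\]
where $H$ is the Shannon entropy under the normalization of $\hat\mu$.
\end{proof}

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item If $(\eta,W)$ is jointly stationary and $W$ is a carrier for $\eta$ with capacity $k$, then its output is almost surely $T_k\eta$.
\item For $\mu\in\M$ and $k\ge1$, the measure $\widehat{T_k\mu}$ is the image of $\hat\mu$ under $(\zeta,\psi)\mapsto(\zeta,T_{k-1}\psi)$.
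\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:T}]
The update of the load in \eqref{eq:carrier} is monotone and $1$-Lipschitz. So $W-W_*\ge0$ is non-increasing in $x$. Being stationary, it is constant, and the two outputs agree. This proves (1).

For (2), note that if $\eta$ has no slot, then the carrier is never blocked and $T_k\eta$ has no slot. Otherwise we apply Lemma \ref{lem:inter} to $W_*$. The pair $(\psi,W')$ is stationary under $\mu$ restricted to $\{0\text{ is a slot}\}$, so $\psi'=T_{k-1}\psi$ by (1). If $0$ is a slot of $T_k\eta$, then $0=s_i'$ for a unique slot $s_i\in\{-1,0\}$ of $\eta$. Separating the two cases and shifting the first by one site gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Iterating Lemma \ref{lem:abramov} gives $h(\mu)\le h(Z\mu)+h(\Psi\mu)\le S_\ell(\mu)$. If $h(\mu)=S_\ell(\mu)$, then the conditional independence in that lemma holds. Suppose that the past ends with $00$. Then the events
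\[
(\zeta_1,\psi_1)=(0,0),\quad(1,1),\quad(0,1),\quad(1,0)
\]
say that the future begins with $0$, $1011$, $11$ and $100$, respectively. By independence, the product of the first two conditional probabilities equals the product of the last two. We apply this at the site $2$, and multiply by the square of the conditional probability of $\eta(1)\eta(2)=00$ given $\F_0$. This gives the first identity in \eqref{eq:quad}. The second is symmetric.

We prove (2) by induction on $\ell$, for all $\mu\in\M$ and allowing also a weight $a_0\ge0$ on $T_0$. The case $\ell=1$ is trivial, and so is the case $\hat\mu=0$. Otherwise, let $(\zeta,\psi)$ be distributed according to the normalization of $\hat\mu$. Let $k$ be independent of it with law $(a_k)$, and put $\psi':=T_{\max\{k-1,0\}}\psi$. By Lemma \ref{lem:T}, $(\zeta,\psi')$ has the same law as $(\zeta,\psi)$. In particular, $\Psi\mu$ satisfies the hypothesis with $\ell-1$ in place of $\ell$, and so $h(\Psi\mu)=S_{\ell-1}(\Psi\mu)$. It remains to show that $h(\hat\mu)=h(Z\mu)+h(\Psi\mu)$.

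Let $F$ be a bounded function of $\zeta$, and put $f(\psi):=\E[F\mid\psi]=\E[F\mid\psi,k]$. Then
\[
f(\psi')=\E[F\mid\psi']=\E[f(\psi)\mid\psi'].
\]
Since $f(\psi')$ and $f(\psi)$ have the same $L^2$ norm, they are almost surely equal. On the event $\{k=2\}$, which has positive probability, $\psi'$ is the shift of $\psi$. Hence $f$ is almost surely shift-invariant.

It follows that the law of $(\zeta,\psi)$ is invariant under shifting $\psi$ alone. By stationarity, it is also invariant under shifting $\zeta$ alone. Therefore $\E[G\mid\zeta]$ is shift-invariant for every bounded function $G$ of $\psi$. A shift-invariant function of a stationary sequence is almost surely a function of its past. Consequently, $\zeta$ and $\psi$ are conditionally independent given $\psi_{\le0}$, and also given $\zeta_{\le0}$. We conclude that
\[
H(\zeta_1,\psi_1\mid\mathcal P)=H(\zeta_1\mid\zeta_{\le0},\psi_{\le0})+H(\psi_1\mid\zeta_{\le1},\psi_{\le0})=H(\zeta_1\mid\zeta_{\le0})+H(\psi_1\mid\psi_{\le0}). \qedhere
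\]
\end{proof}

\section{Steady states}\label{sec:steady}

For a probability measure $\nu\in\M$, let $\bar K\nu\in\M$ be the average of the measures $K_{g,\phi}\nu$ over all types $(g,\phi)$. We call $\nu$ \emph{steady} if
\begin{itemize}
\item[(A)] $\nu=\sum_ka_kT_k\nu$, and
\item[(B)] $\bar K\nu$ and $\nu$ have the same components.
\end{itemize}
Condition (B) plays the role of the vanishing of the collision term in a kinetic equation. It does not assert that $\nu$ is invariant under the defects. We will see in Section \ref{sec:proof} that all local limits of our dynamics are steady.

With $p$ as in Section \ref{sec:skip}, we put
\[
\Gamma:=\{p(v)>0\text{ for all }v\text{ of weight }3\},\qquad X:=\nu(\eta(1)=1\mid\F_0).
\]
The specific relative entropy of $\nu$ with respect to the Bernoulli measure of density $r$ is
\[
d(\nu\|r):=\lim_{L\to\infty}\frac1LD\big(\nu|_{[1,L]}\,\big\|\,\pi_{1,r}^{\otimes L}\big).
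\]

\begin{theorem}\label{thm:steady}
Suppose that \eqref{eq:a} holds and that $\nu$ is steady. Then $\Gamma$ and $X\one_\Gamma$ are almost surely shift-invariant. On $\Gamma$ we have $0<X<1$, and conditionally on $X$ the configuration is Bernoulli with density $X$. Moreover, for any $r\in(0,1)$,
\begin{equation}\label{eq:linear}
\nu(\Gamma^c)\le\frac{6\,d(\nu\|r)}{r^3(1-r)^3},\qquad \int_\Gamma(X-r)^2\,d\nu\le\frac{d(\nu\|r)}2 .
\end{equation}
\end{theorem}

\begin{remark}
For example, a Markov chain with positive transition probabilities is invariant for the BBS when its density is less than $1/2$ \cite{FG,S}. By Theorem \ref{thm:steady}, it is steady only if it is Bernoulli. On the other hand, $\Gamma^c$ cannot be excluded in general. Any shift-invariant law under which all balls lie in a single coset of $6\Z$ is steady, because every carrier merely translates such a configuration.
\end{remark}

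For the proof we need two lemmas. The first is the $H$-theorem. We say that a probability measure $p$ on $\{0,1\}^6$ is \emph{balanced} if $p\circ g$ satisfies \eqref{eq:quad} for every $g\in\G$.

\begin{lemma}\label{lem:H}
If $\nu$ is steady, then $p_\eta$ is balanced for $\nu$-almost every $\eta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:H}]
By \eqref{eq:K}, each $K_{g,\phi}$ changes the entropy of an interval by $O(1)$. Taking a finite mixture does the same. Hence $h(\bar K\nu)=h(\nu)$. By (A), Proposition \ref{prop:entropy} (2) and (B), we obtain
\[
h(\bar K\nu)=h(\nu)=S_\ell(\nu)=S_\ell(\bar K\nu).
\]
So by Proposition \ref{prop:entropy} (1), the conditional laws of $\bar K\nu$ satisfy \eqref{eq:quad}.

Fix $g\in\G$ and put $K=K_{g,0}$. The measure $K\nu$ is absolutely continuous with respect to $\bar K\nu$, and both are invariant under $\sigma^6$. The density is therefore invariant under $\sigma^6$, and so it is $\F_6$-measurable up to null sets. It follows that the conditional law of the sites $7,\dots,12$ given $\F_6$ is $K\nu$-almost surely the same under the two measures. Thus it satisfies \eqref{eq:quad}.

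By \eqref{eq:K}, the letters of $K\eta$ at the sites $x\le6$ generate $\F_0$, and its letters at $7,\dots,12$ form the word $g(\eta(1)\cdots\eta(6))$. Hence this conditional law is $p_\eta\circ g^{-1}$. Since $g$ is arbitrary, the lemma follows.
\end{proof}

We call a word \emph{charged} if it has positive $p$-probability.

\begin{lemma}\label{lem:finite}
Let $p$ be balanced.
\begin{enumerate}
\item If at least three words of weight $3$ are charged, then $p(v)$ depends only on $|v|$.
\item If at least two words of weight $2$, or at least two words of weight $4$, are charged, then all words of weight $3$ are charged.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
Let $v\ne v'$ be words of the same weight $n\in\{1,2,3\}$. Choose a charged word $v''$ of weight $3$ which differs from both. Choose also words $w,w'$ of weight $n$ such that $w\in A_1$ and $w'$ begins with $1$, so that $w'$ lies in none of the $A_i$. There is a gate $g$ with
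\[
g(w)=v,\qquad g(w')=v',\qquad g(001011)=v''.
\]
Let $g'$ be obtained from $g$ by exchanging its values at $w$ and $w'$. Subtracting the first identity in \eqref{eq:quad} for $p\circ g'$ from that for $p\circ g$, we get $(p(v)-p(v'))\,p(v'')=0$. Hence $p(v)=p(v')$. The weights $4$ and $5$ are treated with the second identity, and the weights $0$ and $6$ are trivial. This proves (1).

For (2), note that $001100\in A_3$ and $001001\in A_4$ have weight $2$. Choose a gate $g$ which maps them to two charged words, and maps $001011$ to a given word $v$ of weight $3$. For $p\circ g$, the right-hand side of the first identity is positive. Hence $p(v)>0$. The case of weight $4$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steady}]
By Lemma \ref{lem:H}, both $p_\eta$ and $p_{\sigma\eta}$ are almost surely balanced. Suppose that $\eta\in\Gamma$ and $\eta(1)=1$. Then each of the ten words of length $5$ and weight $2$ is the prefix of a word charged by $p_{\sigma\eta}$. If at least two of these extensions end with $0$, then $\sigma\eta\in\Gamma$ by Lemma \ref{lem:finite} (2). Otherwise at least nine words of weight $3$ are charged, and $\sigma\eta\in\Gamma$ by Lemma \ref{lem:finite} (1). The case $\eta(1)=0$ is symmetric. So $\Gamma\subset\sigma^{-1}\Gamma$ up to a null set, and by stationarity $\Gamma$ is almost surely invariant.

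On $\Gamma$ we have $0<X<1$, and Lemma \ref{lem:finite} (1) gives
\[
\nu(\eta(2)=1\mid\F_0)=\nu(\eta(1)=1\mid\F_0).
\]
Hence $(X\one_\Gamma)\circ\sigma^x$, $x\in\Z$, is a bounded stationary martingale with respect to $(\F_x)$. Its increments have zero variance, so $X\one_\Gamma$ is almost surely invariant. On $\Gamma$ we thus have $\nu(\eta(x)=1\mid\F_{x-1})=X$ for all $x$, where $X\one_\Gamma$ is measurable with respect to every $\F_x$. This proves the Bernoulli property.

Finally, by the chain rule,
\[
d(\nu\|r)=\int D(\pi_{1,X}\|\pi_{1,r})\,d\nu=\frac16\int D(p\|\pi_{1,r}^{\otimes6})\,d\nu ,
\]
where $\pi_{1,0}$ and $\pi_{1,1}$ are point masses. The first integrand is at least $2(X-r)^2$ by Pinsker's inequality. On $\Gamma^c$, the measure $p$ misses a word of weight $3$, so the second integrand is at least $-\log(1-r^3(1-r)^3)\ge r^3(1-r)^3$. This gives \eqref{eq:linear}.
\end{proof}

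\section{Proof of the hydrodynamic limit}\label{sec:proof}

\subsection{Local limits}

Let $B=[\tau_1,\tau_2)\times(u_1,u_2]$ be a nonempty rectangle in $[0,\bar\tau]\times[0,\bar u]$. Choose $(t,x)$ uniformly in $NB\cap\Z^2$, independently of everything else. By compactness, the law of $(\sigma^x\eta_t,\sigma^xW_t,k_t,\sigma^x\eta_{t+1})$ converges along a subsequence. We denote a limit by $(\eta,W,k,\eta')$, and call the law $\nu$ of $\eta$ a \emph{local limit} in $B$. Note that this law is averaged over the environment.

\begin{proposition}\label{prop:local}
Every local limit $\nu$ is steady. Moreover, for $r$ in a compact subset of $(0,1)$,
\begin{equation}\label{eq:flux}
\big|\E\big[W(0)-j(r)-j'(r)(\eta(0)-r)\big]\big|\le C\,d(\nu\|r),
\end{equation}
where $C$ depends only on this subset and on $(a_k)$.
\end{proposition}

We first show that the components pass to the limit. Let $\cN_\alpha(v)$ be the number of occurrences of a nonempty word $\alpha$ in a word $v$. Let $v^N$ be random words of length at most $n_N$, where $n_N\to\infty$. For a finite stationary measure $\mu$, we write $v^N\to\mu$ if, for every $\alpha$, the ratio $\E\cN_\alpha(v^N)/n_N$ converges to the $\mu$-measure of the cylinder $\alpha$.

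\begin{lemma}\label{lem:cont}
If $v^N\to\mu\in\M$, then $Z(v^N)\to Z\mu$ and $\Psi(v^N)\to\Psi\mu$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cont}]
An occurrence of a word $\alpha$ of length $m$ in $Z(v)$ or $\Psi(v)$ involves at most $m+1$ consecutive slots. It is determined by the subword of $v$ which starts one site before the first of these slots and ends at the last one. Each site lies in at most $m+2$ such subwords. Hence at most $(m+2)n_N/L$ of them are longer than $L$. The others are counted by a finite sum of the quantities $\cN_{\alpha'}(v)$. We let $N\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Conditionally on $k$, the limit $(\eta,W,\eta')$ is stationary. Since $k_t$ is independent of $\eta_t$, the variable $k$ is independent of $\eta$ and has law $(a_k)$. By \eqref{eq:lambda} the proportion of defects vanishes, so $W$ is a carrier for $\eta$ with capacity $k$ and output $\eta'$. By Lemma \ref{lem:T} (1), we have $\eta'=T_k\eta$. Since $t$ is uniform in an interval whose length diverges, $\eta'$ has law $\nu$. This proves (A).

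Now we prove (B). Let $I:=(u_1N,u_2N]\cap\Z$. Fix a word $\alpha$ and one of the components \eqref{eq:comp}, and let $\cN(\eta)$ be the number of occurrences of $\alpha$ in this component of $\eta|_I$. Then $0\le\cN\le|I|$. Let $\tilde\eta_t$ be the output of the defective carrier of type $(g_t,\phi_t)$ applied to $\eta_t$, whatever the value of $\delta_t$.

If $\delta_t=0$, then $\cN(\eta_{t+1})-\cN(\eta_t)=O(1)$ by Proposition \ref{prop:words}. Since $\delta_t$ is independent of $(\eta_t,\tilde\eta_t)$, we get
\[
\E\cN(\eta_{t+1})-\E\cN(\eta_t)=\lambda_t\,\E\big[\cN(\tilde\eta_t)-\cN(\eta_t)\big]+O(1).
\]
We divide by $\lambda_t$ and sum over $t\in[\tau_1N,\tau_2N)$. As $1/\lambda_t$ is monotone, summation by parts yields
\begin{equation}\label{eq:collision}
\frac1{N^2}\sum_t\E\big[\cN(\tilde\eta_t)-\cN(\eta_t)\big]=O\Big(\frac1{N\lambda_{\lfloor\bar\tau N\rfloor}}\Big)\to0 .
\end{equation}
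For uniform $t$ and $n_N=|I|$, we have $\eta_t|_I\to\nu$. Since $(g_t,\phi_t)$ is uniform and independent of $\eta_t$, and the maps $K_{g,\phi}$ have finite range, we also have $\tilde\eta_t|_I\to\bar K\nu$. By repeated use of Lemma \ref{lem:cont}, the components of these words converge to the components of $\nu$ and of $\bar K\nu$. Hence \eqref{eq:collision} gives (B).

Finally, we apply Theorem \ref{thm:steady}. On $\Gamma$, conditionally on $X$ and $k$, the configuration is Bernoulli with density $X\in(0,1)$. It contains runs of $k$ equal letters arbitrarily far to the left, so $W$ is determined by $\eta$ and $k$, and $W(0)$ has law $\pi_{k,X}$. Therefore the contribution of $\Gamma$ to the expectation in \eqref{eq:flux} is
\[
\int_\Gamma\big(j(X)-j(r)-j'(r)(X-r)\big)\,d\nu=O\Big(\int_\Gamma(X-r)^2\,d\nu\Big).
\]
The contribution of $\Gamma^c$ is $O(\nu(\Gamma^c))$. Now \eqref{eq:flux} follows from \eqref{eq:linear}.
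\end{proof}

\subsection{Relative entropy}

We fix $u\in(0,\bar u]$, the case $u=0$ being trivial, and write $n=\lfloor uN\rfloor$ and $D_t=D_N(t,n)$. Put $\theta:=\log(\rho/(1-\rho))$. Then $\pi_{k,\rho}(b)=e^{\theta b-Q_k(\theta)}$ with $Q_k'(\theta)=j_k(\rho)$, and \eqref{eq:euler} reads $\partial_\tau\theta=-j'(\rho)\,\partial_u\theta$. In sums over $(s,x)$, macroscopic functions are evaluated at $(s/N,x/N)$.

\begin{lemma}\label{lem:prod}
Uniformly in $t\le\bar\tau N$,
\[
D_t\le-\frac1N\sum_{s=0}^{t-1}\sum_{x=1}^n\partial_u\theta\;\E\big[W_s(x)-j(\rho)-j'(\rho)(\eta_s(x)-\rho)\big]+o(N).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:prod}]
Let $U:=((\eta_0(x))_{1\le x\le n},(b_s)_{0\le s<t})$ be the input, and let $\Pi^{\mathrm{in}}$ be its conditional law given $\omega$. The map $(\eta(x),W(x-1))\mapsto(\eta'(x),W(x))$ in \eqref{eq:carrier} is a bijection, and so is each step of a defective carrier. Hence $U$ is determined by $\omega$, $Y_{t,n}$ and the contents of the six seats of each defective carrier after the site $n$. By \eqref{eq:lambda}, the expected number of defects is $o(N)$. Therefore $H(Y_{t,n}\mid\omega)\ge H(U\mid\omega)-o(N)$, which gives
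\begin{equation}\label{eq:Dt}
D_t\le\E\big[\log\Pi^{\mathrm{in}}(U)-\log\Pi_{t,n}(Y_{t,n})\big]+o(N).
\end{equation}

Let $J_s(x)$ be $W_s(x)$ if $\delta_s=0$. If $\delta_s=1$, let it be $b_s$ plus the number of balls in the defective carrier after the site $x$. Then $|J_s-W_s|\le6\delta_s$, $J_s(0)=b_s$, and
\begin{equation}\label{eq:cons}
\eta_{s+1}(x)-\eta_s(x)+J_s(x)-J_s(x-1)=0 .
\end{equation}
Put $e_{s,x}:=\theta\eta_s(x)-Q_1(\theta)$ and $c_{s,x}:=\theta J_s(x)-Q_{k_s}(\theta)$. Up to an error of the order of the number of defects,
\[
\log\Pi_{t,n}(Y_{t,n})-\log\Pi^{\mathrm{in}}(U)=\sum_{s=0}^{t-1}\sum_{x=1}^n\big(e_{s+1,x}-e_{s,x}+c_{s,x}-c_{s,x-1}\big).
\]
By \eqref{eq:cons} and Taylor's formula, the summand equals
\[
\frac1N\Big(\partial_\tau\theta\,\big(\eta_{s+1}(x)-\rho\big)+\partial_u\theta\,\big(J_s(x-1)-j_{k_s}(\rho)\big)\Big)+o\Big(\frac1N\Big),
\]
uniformly in $(s,x)$. Replacing $\eta_{s+1}(x)$ by $\eta_s(x)$ and $J_s(x-1)$ by $W_s(x)$ changes the expected sum by $o(N)$. We insert this into \eqref{eq:Dt}, and use $\E j_{k_s}=j$ and $\partial_\tau\theta=-j'(\rho)\,\partial_u\theta$.
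\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\Delta(\tau):=\limsup_ND_{\lfloor\tau N\rfloor}/N$. The ratios $D_t/N$ are uniformly bounded, because $\rho$ stays away from $0$ and $1$. Also, $\Delta(0)=0$.

Fix $\tau>0$, and cut $[0,\tau)\times(0,u]$ into $m^2$ equal rectangles $B$, of area $|B|$. Let $r_B$ be the value of $\rho$ at the center of $B$. Below, $\varepsilon_m$ denotes quantities which do not depend on $N$ and vanish as $m\to\infty$. Choose a subsequence along which $\Delta(\tau)$ is attained and a local limit $\nu_B$ exists in each $B$. By Lemma \ref{lem:prod} and \eqref{eq:flux},
\begin{equation}\label{eq:g1}
\Delta(\tau)\le C\sum_B|B|\,d(\nu_B\|r_B)+\varepsilon_m .
\end{equation}

Relative entropy decreases under taking marginals and is convex. Hence the law of $\eta_s|_{[1,n]}$, averaged over $\omega$, has relative entropy at most $D_s$ with respect to $\bigotimes_x\pi_{1,\rho(s/N,x/N)}$. Replacing $\rho$ by $r_B$ in each rectangle changes this relative entropy by at most $\varepsilon_mN$.

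Relative entropy with respect to a product measure is superadditive over disjoint intervals. We apply this to a partition of each row of $NB$ into intervals of length $L$, and average over the $L$ positions of the partition. Using convexity again and letting $N\to\infty$, we get
\[
\sum_B\frac{|B|}L\,D\big(\nu_B|_{[1,L]}\,\big\|\,\pi_{1,r_B}^{\otimes L}\big)\le\limsup_{N\to\infty}\frac1{N^2}\sum_{s<\tau N}D_s+\varepsilon_m\le\int_0^\tau\Delta(\tau')\,d\tau'+\varepsilon_m ,
\]
where the last step is Fatou's lemma. We let $L\to\infty$, insert the result into \eqref{eq:g1}, and let $m\to\infty$. This gives
\[
\Delta(\tau)\le C\int_0^\tau\Delta(\tau')\,d\tau' .
\]
By Gronwall's inequality, $\Delta\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Under the product measures $\Pi_{t,n}$, the sums in \eqref{eq:cor1} and \eqref{eq:cor2} are concentrated around their means, with probabilities of deviation exponentially small in $N$, uniformly in $\omega$. These means converge to the stated limits. For \eqref{eq:cor2} this holds in probability, by the law of large numbers for $(k_t)$. The two limits now follow from Theorem \ref{thm:main} and the entropy inequality
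\[
P(A)\le\frac{\log2+D(P\|\Pi)}{\log(1+1/\Pi(A))},
\]
applied conditionally on $\omega$.

If \eqref{eq:cor3} failed, we could choose sequences $\lambda\to0$ and $N\to\infty$ with $\lambda N\to\infty$ along which $D_N/N$ stays away from zero. This would contradict Theorem \ref{thm:main}.
\end{proof}

\appendix

\section{The necessity of defects}\label{app}

We check that the conclusion of Theorem \ref{thm:main} is a consequence of breaking integrability.

\begin{proposition}
Let $\ell=2$ and $a_2=1$. Suppose that $\rho$ is not constant, and that $\sum_{t\le\bar\tau N}\lambda_t\to0$. Then \eqref{eq:cor1} fails for some $\tau$, $F$ and $f$.
\end{proposition}

\begin{proof}
With probability tending to one there is no defect, and then the conservation law \eqref{eq:slotflux} holds in every row. Suppose that \eqref{eq:cor1} always holds, and put $q:=\rho(1-\rho)$. Under the Bernoulli measure, the density of slots is $1-2q$, and the mean of $\beta$ is
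\[
\rho\,\pi_{2,\rho}(2)+(1-\rho)\,\pi_{2,\rho}(0)=\frac{1-3q}{1-q}.
\]
The variable $\beta(x)$ is determined by the last $L$ letters unless the $L-1$ letters before $x$ alternate. The Bernoulli probability of this exception vanishes as $L\to\infty$. So we may pass to the limit in \eqref{eq:slotflux}, and we obtain
\[
\partial_\tau q+\frac{1}{(1-q)^2}\,\partial_uq=0 .
\]
On the other hand, $j'(\rho)=(1+2q)/(1-q)^2$, so \eqref{eq:basic} gives
\[
\partial_\tau q+\frac{1+2q}{(1-q)^2}\,\partial_uq=0 .
\]
Since $q>0$, both derivatives of $q$ vanish. By continuity, $\rho$ is constant, which is a contradiction.
\end{proof}

\end{document}
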